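# A short proof that only iterated tripartite 3-graphs have polynomial Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, He, Nie and Post proved that the off-diagonal Ramsey number $r(H,n)$ is superpolynomial for every 3-graph $H$ that is not iterated tripartite and has at most five tight components. They also reduced the general case to linear 3-graphs. Gishboliner, Hajebi and Li then settled the general case using the arithmetic triangle removal lemma. We give an elementary construction that handles any number of tight components. Its analysis uses only first moments, the pigeonhole principle and a dimension count. We also recover the quantitative bounds of Conlon, He, Nie and Post, extend their five-component bound to six components, and improve the general exponent.

## 1. Introduction

For a family $\mathcal H$ of 3-graphs, $r(\mathcal H,n)$ is the least $N$ such that every $N$-vertex 3-graph contains a member of $\mathcal H$ or an independent set of size $n$.

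Let $B_d$ be the 3-graph on $\mathbb F_3^d$ in which three vertices form an edge if they are pairwise distinct in the first coordinate where they are not all equal. A 3-graph is *iterated tripartite* if it embeds in some $B_d$. The *tight components* of a 3-graph are the classes of the equivalence relation on its edges generated by sharing two vertices. Let $\mathcal H_t$ be the family of 3-graphs that are not iterated tripartite and have at most $t$ tight components.

### Previous results

Erdős and Hajnal [4] showed that $r(H,n)$ is polynomial in $n$ when $H$ is iterated tripartite. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstraëte and Yu [1] conjectured the converse. They proved $r(\mathcal H_1,n)\ge \exp(\Omega(n^{2/3}))$ and

$$r(\mathcal H_2,n)\ge \exp\big(\Omega(\log^2 n)\big).\tag{1}$$

Conlon, He, Nie and Post [2, Theorem 1.6 and Section 2.3] reproved (1) and showed that

$$r(\mathcal H_4,n)\ge \exp\big(\Omega(\log^2 n/\log\log n)\big),\tag{2}$$

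$$r(\mathcal H_5,n)\ge \exp\big(\Omega(\log^{3/2} n/(\log\log n)^{1/2})\big).\tag{3}$$

Their main theorem for general $t$ is a reduction [2, Theorem 1.5]: $r(\mathcal H_t,n)$ is not polynomially bounded, provided the same holds for the subfamily of linear 3-graphs in $\mathcal H_t$. They also gave a similar reduction for a single 3-graph [2, Theorem 1.7].

Gishboliner, Hajebi and Li [6] then proved the full conjecture. If $H$ has $h$ edges and is not iterated tripartite, they obtain $r(H,n)\ge\exp(\Omega((\log n)^{1+1/(6h)}))$. Their proof is an instance of a general method of Hajebi [7]. It combines Shearer's inequality, a container argument and the arithmetic triangle removal lemma of Fox and Lovász [5], which rests on the solution of the cap set problem.

### What is new

Our main contribution is a short, self-contained proof of the following theorem.

**Theorem 1.** For every fixed $k\ge1$,
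$$r(\mathcal H_{2k+2},n)\ge\exp\big(\Omega\big((\log n)^{1+1/(2k)}\big)\big).$$

In particular, $r(\mathcal H_t,n)=n^{\omega(1)}$ for every $t$. This proves the conjecture, and it gives the conclusions of both reductions in [2] without any hypothesis on linear 3-graphs. Previously this statement about $\mathcal H_t$ followed by combining [2] and [6]. Our proof, in Section 2, consists of three short lemmas. It needs none of the tools of [6] listed above, no classification of small 3-graphs and no separate treatment of linear ones.

Section 3 sharpens the exponents.

**Theorem 2.** The bounds (1) and (2) hold. Moreover, for every fixed $k\ge1$,
$$r(\mathcal H_{2k+4},n)\ge\exp\left(\Omega\left(\log n\cdot\Big(\frac{\log n}{\log\log n}\Big)^{1/(2k)}\right)\right).$$

The case $k=1$ gives (3) with six components in place of five. For $h\ge 6$ edges, Theorem 2 replaces the $1/(6h)$ of [6] by at least $1/(h-3)-o(1)$.

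The bound for $\mathcal H_1$ is only quoted in [2], and we neither use nor reprove it. The upper bounds and exponential lower bounds in [2, Sections 3 and 4] are separate results that we do not treat.

### The idea and its sources

As in [2], we sparsify an iterated blow-up of a 3-graph $R$, and we project a subgraph $H$ to $R$ at the first level where $H$ branches. If the projection collapses enough components, induction applies. The difficulty is a copy of $H$ whose edges nearly all lie at that one level. We exclude such copies by requiring the edges at each node of the blow-up to map into a fixed 3-graph of high girth. A set can easily avoid the edges at a single node. However, the maps are chosen independently, and a large independent set would have to do so at too many nodes.

Independent random vertex colours at each level of a tree already appear in [1, Section 3]. Lemma 3 is the classical deletion argument for high girth [3], used here in the spirit of the sparse incomparability lemma [8]. The random pair labels in Section 3 come from [1] and [2]. In particular, the construction for (1) and (2) is essentially that of [2], and only its verification differs.

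## 2. Proof of Theorem 1

Call a 3-graph *$t$-good* if every subgraph with at most $t$ tight components is iterated tripartite. Call it *weakly $t$-good* if every subgraph with at most $t$ edges is iterated tripartite. Every $t$-good 3-graph is weakly $t$-good. A $t$-good 3-graph on $N$ vertices with independence number $\alpha<n$ shows that $r(\mathcal H_t,n)>N$.

A *split* of $H$ is a non-constant map $V(H)\to\mathbb F_3$ that sums to zero on every edge. Equivalently, it is a non-constant 3-colouring in which every edge is monochromatic or rainbow. An iterated tripartite 3-graph with at least two vertices has a split, namely its first non-constant coordinate. Conversely, if $H$ has a split whose colour classes induce iterated tripartite 3-graphs, then $H$ is iterated tripartite: use the split as a new first coordinate.

A monochromatic edge and a rainbow edge cannot share two vertices. So the edges inside a colour class form a union of tight components of $H$, and induction on the number of vertices gives the following criterion.

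> **(S)** A 3-graph is $t$-good if every subgraph with at least two vertices and at most $t$ tight components has a split. The same holds for "weakly $t$-good", with edges in place of tight components.

### 2.1 The construction

A *transversal* of three disjoint sets is a triple with one vertex in each.

**Lemma 3.** Fix $g\ge2$. For every sufficiently large integer $x$ there is a 3-graph $T$ on $m=x^{4g+2}$ vertices such that:

- **(T1)** for $1\le u\le g$, any $u$ distinct edges cover at least $2u+1$ vertices;
- **(T2)** any three disjoint sets of size at least $m/x$ have a transversal edge.

*Proof.* Include each triple independently with probability $p=x^4/m^2$. Call a set of edges *bad* if it violates (T1). The expected number of bad sets is at most
$$\sum_{u=1}^g m^{2u}(2u)^{3u}p^u=O(x^{4g})=o(m/x).$$
The probability that some three disjoint sets of size at least $m/(2x)$ have no transversal edge is at most
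$$4^m\exp\big(-p\,(m/(2x))^3\big)=4^me^{-xm/8}=o(1).$$
So some outcome has no such three sets and has fewer than $m/(2x)$ bad sets. Mark one vertex covered by each bad set, and delete all edges containing a marked vertex. Now (T1) holds. So does (T2), because a set of size at least $m/x$ has at least $m/(2x)$ unmarked vertices. ∎

Fix $t\ge2$. Let $R$ be a 3-graph on $[q]$, where $q\ge3$, and let $K$ be a large integer. Take $T$ from Lemma 3 with
$$g=t+2,\qquad x=6q^{K+1}.$$
Since $q$ divides $m$, we can partition $V(T)$ into equal parts $P_1,\dots,P_q$.

Define random 3-graphs $G_d$ on $[q]^d$ recursively. The 3-graph $G_0$ is a single vertex. For $d\ge1$, let $\pi(v)$ be the first coordinate of $v$, and put $V_i=\pi^{-1}(i)$. Build $G_d$ as follows, making all random choices independently.

1. Place a copy of the random 3-graph $G_{d-1}$ on each $V_i$. The edges of these copies are called *inner*.
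2. For each vertex $v$, choose $\varphi(v)\in P_{\pi(v)}$ uniformly at random.
3. Add every triple $e$ with $\pi(e)\in E(R)$ and $\varphi(e)\in E(T)$. These edges are called *crossing*.

Let $ijl\in E(R)$, and let $X\subseteq V_i$, $Y\subseteq V_j$ and $Z\subseteq V_l$ have the same size $s\ge m$. Then

$$\mathbb P(X,Y,Z\text{ have no transversal edge})\le q^{-Ks}.\tag{4}$$

Indeed, if they have none, then by (T2) the map $\varphi$ sends one of $X,Y,Z$ into a set of fewer than $m/x$ vertices. There are at most $2^m$ such sets, so the probability is at most $3\cdot2^m(q/x)^s\le(6q/x)^s=q^{-Ks}$.

### 2.2 Subgraphs with few tight components

**Lemma 4.** If $R$ is weakly $t$-good, then every outcome of $G_d$ is $(t+2)$-good.

*Proof.* Let $H\subseteq G_d$ have at least two vertices and at most $t+2$ tight components. By (S), it suffices to find a split of $H$. By induction on $d$, we may assume that $H$ meets at least two of the sets $V_i$.

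An inner edge and a crossing edge share at most one vertex. So each tight component of $H$ either lies inside one $V_i$ or consists of crossing edges. By (T1), distinct edges of $T$ share at most one vertex, so two crossing edges with a common pair have the same image under $\varphi$. Thus $\varphi$ maps each crossing component to a single edge of $T$. Since $\varphi(v)$ determines $\pi(v)$, the map $\pi$ sends each crossing component to a single edge of $R$.

*Case 1: $H$ has at most $t$ crossing components.* Their images form a subgraph of $R$ on the vertex set $\pi(V(H))$, with at least two vertices and at most $t$ edges. This subgraph has a split $f$. Then $f\circ\pi$ is a split of $H$, since it is constant on each inner edge.

*Case 2: $H$ has more than $t$ crossing components.* Then it has at most one inner component. Choose $i$ so that $V_i$ meets $V(H)$ and contains every inner edge of $H$.

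The crossing edges of $H$ map to $u$ distinct edges of $T$, where $1\le u\le t+2$. By (T1) these cover at least $2u+1$ vertices, and each of them has at most one vertex in $P_i$. So the set $U$ of covered vertices outside $P_i$ has size at least $u+1$.

Consider maps $f:V(T)\to\mathbb F_3$ that vanish outside $U$. Requiring $f$ to sum to zero on the $u$ edges imposes $u$ homogeneous linear equations on more than $u$ unknowns, so there is a nonzero solution $f$. The map $f\circ\varphi$ sums to zero on every crossing edge of $H$, vanishes on $V_i$, and is nonzero at some vertex of $H$. Hence it is a split of $H$. ∎

### 2.3 Independent sets

**Lemma 5.** Let $a=\alpha(R)$, and let $h$ be an integer with $Kh>4d$. With positive probability,
$$\alpha(G_d)<m(4a)^dq^h.$$

*Proof.* Put $b=4a$. Call a set $W\subseteq[q]^d$ an *$h$-witness* if
$$|W|=mb^h\qquad\text{and}\qquad \mathbb P(W\text{ is independent in }G_d)\le q^{-Kh|W|/4}.$$
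This is a deterministic property of $W$. There are at most $q^{dmb^h}$ sets of size $mb^h$. Since $Kh>4d$, the union bound shows that with positive probability no $h$-witness is independent. It therefore suffices to prove the following claim.

> For all $d,h\ge0$, every $S\subseteq[q]^d$ with $|S|\ge mb^dq^h$ contains an $h$-witness.

We use induction on $d$. If $h=0$, any $m$ vertices of $S$ will do. Let $h\ge1$. Then $|S|>1$, so $d\ge1$. Put $S_i=S\cap V_i$. If some $S_i$ has size at least $mb^{d-1}q^h$, apply induction inside $V_i$.

Otherwise, at least $b$ of the sets $S_i$ have size at least $mb^{d-1}q^{h-1}$. For if not, then
$$|S|<(b-1)\,mb^{d-1}q^h+q\cdot mb^{d-1}q^{h-1}=mb^dq^h.$$
Choose $b$ such indices $i$. By induction, each chosen $S_i$ contains an $(h-1)$-witness $W_i$, of size $s=mb^{h-1}\ge m$. Let $W$ be their union, so that $|W|=bs=mb^h$.

Since $\alpha(R)=a$, we can greedily find $a$ disjoint edges of $R$ among the $4a$ chosen indices. If $W$ is independent, then each $W_i$ is independent, and for each of these $a$ edges the three corresponding sets $W_i$ have no transversal edge. These $b+a$ events depend on disjoint sets of random choices. By (4),
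$$\mathbb P(W\text{ is independent})\le q^{-K(h-1)bs/4}\cdot q^{-Kas}=q^{-Kh|W|/4}.$$
So $W$ is an $h$-witness. ∎

### 2.4 Iteration

Let $\lambda$ be a large integer. No implied constant below depends on $\lambda$ or $q$.

**Corollary 6.** Fix $t\ge2$. If there is a weakly $t$-good 3-graph $R$ on $q\ge 3$ vertices with $\alpha(R)\le q^{O(1/\lambda)}$, then there is a $(t+2)$-good 3-graph $G$ on $N=q^{\lambda^2}$ vertices with $\alpha(G)\le N^{O(1/\lambda)}$.

*Proof.* Apply Lemmas 4 and 5 with $K=\lambda$, $d=\lambda^2$ and $h=5\lambda$. Then $m=q^{O(\lambda)}$. Since $a=\alpha(R)\ge2$, we also have $(4a)^d\le a^{3d}\le q^{O(\lambda)}$. So some outcome satisfies $\alpha(G_d)\le q^{O(\lambda)}=N^{O(1/\lambda)}$. ∎

*Proof of Theorem 1.* The complete 3-graph on $q=2^\lambda$ vertices has independence number $2=q^{1/\lambda}$. It is weakly 2-good, because any two edges form a tripartite 3-graph. Applying Corollary 6 $k$ times gives a $(2k+2)$-good 3-graph with
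$$N=2^{\lambda^{2k+1}}\qquad\text{and}\qquad \alpha\le 2^{O(\lambda^{2k})}.$$
Take $\lambda=\lfloor c(\log n)^{1/(2k)}\rfloor$ for a small constant $c=c(k)>0$. Then $\alpha<n$ and $\log N=\Omega((\log n)^{1+1/(2k)})$. ∎

## 3. Proof of Theorem 2

We use random pair labels. Suppose that some triples of a vertex set are each given a *type*, from a set of $w$ types. Label every pair independently with a uniformly random type. Keep a typed triple if all three of its pairs are labelled with its type. The kept triples satisfy:

- **(P1)** All edges in a tight component have the same type.
- **(P2)** If all transversals of three disjoint $s$-sets are typed, then the probability that none is kept is at most $\exp(-s^2/w^3)$.

Property (P1) is immediate. For (P2), identify each of the three sets with $\mathbb Z/s\mathbb Z$. No two of the $s^2$ transversals with sum zero share a pair, so they are kept independently, each with probability $w^{-3}$.

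### 3.1 A better starting point

**Lemma 7.** For every $q\ge3$ there is a weakly 4-good 3-graph $R_q$ on $q$ vertices with $\alpha(R_q)=O(\log^4q)$.

*Proof.* Let $w=\lceil12\ln q\rceil$, so that $q^3(7/9)^w<1$. A random choice then gives maps $f_1,\dots,f_w:[q]\to\mathbb F_3$ such that every triple is rainbow under some $f_j$. Let the type of a triple be one such $j$, and let $R_q$ consist of the kept triples. Put $s=w^4$. By (P2), the expected number of independent $3s$-sets is at most $q^{3s}e^{-ws}<1$. Fix an outcome with $\alpha(R_q)<3w^4$.

Let $H\subseteq R_q$ have $v\ge2$ vertices and $u\le4$ edges. By (S), it suffices to find a split. If $v\ge u+2$, then the maps summing to zero on all edges form a space of dimension at least two, so one of them is non-constant. If $H$ has exactly one tight component, then some $f_j$ is a split, by (P1).

In the remaining case, $v\le u+1$ and some two edges share at most one vertex. So $v=5$ and $u=4$. Two distinct triples in a 5-set share a pair exactly when their complements intersect. The complements of the edges therefore form a graph with five vertices and four edges, not all in one component. The only such graph is a triangle together with a disjoint edge. Hence $H\cong\{123,124,125,345\}$, which has the split $(1,2,0,0,0)$. ∎

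For $q=\lambda^\lambda$ with $\lambda$ large, we have $\alpha(R_q)\le\lambda^5=q^{5/\lambda}$. So $R_q$ can be used in Corollary 6.

### 3.2 A cheaper step

Modify the construction of $G_d$ by replacing steps 2 and 3 with the following. Give each triple $e$ with $\pi(e)\in E(R)$ the type $\pi(e)$. Choose fresh pair labels, and let the crossing edges be the kept triples.

By (P1), $\pi$ maps every crossing component to a single edge of $R$. So Case 1 of Lemma 4 shows that $G_d$ is $t$-good whenever $R$ is weakly $t$-good.

There are at most $q^3$ types, so (P2) gives (4) with $m=Kq^{10}$. The proof of Lemma 5 uses only two facts about the crossing edges: inequality (4), and that their restrictions to disjoint vertex sets are independent of each other and of the inner edges. So Lemma 5 holds with this value of $m$.

Suppose that $q\ge2^\lambda$ and $\alpha(R)\le q^{5/\lambda}$. Taking $d=\lambda$, $K=5\lambda$ and $h=1$ gives a $t$-good 3-graph on $N=q^\lambda$ vertices with
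$$\alpha<5\lambda q^{11}\big(4q^{5/\lambda}\big)^\lambda=q^{O(1)}=N^{O(1/\lambda)}.$$

### 3.3 Choice of parameters

Each row below gives a $t$-good 3-graph on $N$ vertices with $\log\alpha=O(\lambda^{-1}\log N)$. Here logarithms are to base 2.

| Starting 3-graph | Operation | $t$ | $\log N$ | Choice of $\lambda$ |
|---|---|---|---|---|
| complete, $q=2^\lambda$ | Section 3.2 | $2$ | $\lambda^2$ | $\lfloor c\log n\rfloor$ |
| $R_q$, $q=\lambda^\lambda$ | Section 3.2 | $4$ | $\lambda^2\log\lambda$ | $\lfloor c\log n/\log\log n\rfloor$ |
| $R_q$, $q=\lambda^\lambda$ | Corollary 6, $k$ times | $2k+4$ | $\lambda^{2k+1}\log\lambda$ | $\lfloor c(\log n/\log\log n)^{1/(2k)}\rfloor$ |

Fix $0<c<1$ and let $n$ be large. In each row, $\lambda^{-1}\log N$ is at most $c\log n$ and is $\Omega(\log n)$. If $c$ is small enough, we therefore have $\alpha<n$ and $\log N=\Omega(\lambda\log n)$. The three rows give (1), (2) and the general bound of Theorem 2, respectively. ∎
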